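\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The three-banana integral at all fibres]{The three-banana integral and critical $L$-values at all fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
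Samart, completing work of Bloch, Kerr and Vanhove, proved Broadhurst's formula for the three-banana Feynman integral $I(t)$ at $t=1$ in terms of a critical $L$-value. The formula holds because a regulator class vanishes on the transcendental cohomology of a $K3$ surface. We prove that this class vanishes at no other complex value of $t$. We then find all pairs of singular fibres whose classes are proportional, compatibly with Galois conjugation. Exactly eleven values of $t$ occur, four of which were found by Samart. Finally, we show that three values of $I$ suffice to express the critical value at $s=2$ of any CM newform of weight $3$, and of the symmetric square of any elliptic curve over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the three-banana Feynman integral
\[
I(t)=\int_{x_1,x_2,x_3\ge 0}\frac{1}{(1+x_1+x_2+x_3)(1+x_1^{-1}+x_2^{-1}+x_3^{-1})-t}\,\frac{dx_1}{x_1}\frac{dx_2}{x_2}\frac{dx_3}{x_3},
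\]
a holomorphic function on $\C\setminus[16,\infty)$. For $t>16$ we write $\Re I(t)$ for the common real part of its two boundary values. The denominator defines a family $X_t$ of $K3$ surfaces. Broadhurst \cite{Bro} conjectured that
\begin{equation}\label{E:Bro}
I(1)=\frac{12\pi}{\sqrt{15}}L(f,2),\qquad f=(\eta_3\eta_5)^3+(\eta_1\eta_{15})^3,
\end{equation}
where $\eta_d=\eta(d\tau)$ and $\eta$ is the Dedekind eta function. Bloch, Kerr and Vanhove \cite{BKV} proved this up to a rational factor, by showing that a regulator class is trivial at $t=1$. Samart \cite{Sam} proved \eqref{E:Bro} exactly, and also found that
\begin{equation}\label{E:Sam}
I(16)=2I(4)=8(I(-2)-I(-32)),\qquad I(16)+I(-32)=\frac{36\pi}{\sqrt{12}}L(\eta_2^3\eta_6^3,2).
\end{equation}
Zhou \cite{Zhou} later gave a short proof of \eqref{E:Bro}, evaluated the companion Bessel moments at $t=1$, and proved analogues at four and six loops. These results concern individual values of $t$. In \cite[\S6]{Sam} Samart asked for further identities, notably at $t=64,8,-8$, and for a relation with symmetric square $L$-values. We study these questions for the whole family.

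Put $q=e^{2\pi i\tau}$ and
\begin{gather*}
t(\tau)=-64\Big(\frac{\eta_2\eta_6}{\eta_1\eta_3}\Big)^6,\qquad \varpi(\tau)=\frac{(\eta_1\eta_3)^4}{(\eta_2\eta_6)^2},\qquad F(\tau)=\frac{\zeta(3)}2+\sum_{n\ge1}\frac{1}{n^3}\frac{q^n}{1-q^n},\\
G(\tau)=24F(\tau)-3F(2\tau)-8F(3\tau)+F(6\tau).
\end{gather*}
For large $\Im\tau$ one has
\begin{equation}\label{E:Imod}
I(t(\tau))=\varpi(\tau)G(\tau),
\end{equation}
and this continues $I$ analytically to the upper half-plane $\HH$; see \cite{BKV}, \cite[\S3.2]{Zhou} and \cite[\S2]{BD}. The value $t(\tau)$ is called \emph{singular} if $\tau$ is imaginary quadratic. These are the values for which $X_t$ has Picard number $20$.

Let $\PP$ be the space of rational polynomials of degree at most $2$. We call $t_0=t(\tau_0)$ \emph{pure} if
\begin{equation}\label{E:pure}
G(\tau)=\pi^3i\,p(\tau)+\kappa\,p_0(\tau)+O\big((\tau-\tau_0)^3\big)
\end{equation}
for some $\kappa\in\C$ and $p,p_0\in\PP$ with $p_0(\tau_0)=0$. The functions $\pi^3i\varpi p$ are the suitably normalized periods of $X_t$, and those vanishing at $\tau_0$ belong to algebraic cycles. So \eqref{E:pure} is the analytic form of the statement that the regulator class of \cite{BKV} vanishes on the transcendental cohomology of $X_{t_0}$. (No proof below depends on this interpretation.) At a pure singular value, $I(t)$ is an algebraic multiple of $\pi L(h,2)$ for a CM newform $h$ of weight $3$, as in \eqref{E:Bro}. Our main result is that this mechanism works exactly once.

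\begin{theorem}\label{T:one}
A number $t\in\C^\times$ is pure if and only if $t=1$. This remains true if $p$ and $p_0$ are allowed to have real coefficients.
\end{theorem}

Next we consider identities with two terms,
\[
I(t(\tau'))/\varpi(\tau')-\beta\, I(t(\tau))/\varpi(\tau)\in\pi^3iK,
\]
where $\tau,\tau'$ and $\beta\ne0$ lie in an imaginary quadratic field $K$. We say that two singular values are \emph{linked} if such an identity holds for the regulator classes, and for all their conjugates over $K$. The precise definition is \eqref{E:link}.

\begin{theorem}\label{T:two}
Two distinct singular values are linked if and only if they lie in the same one of the four sets
\begin{gather*}
\{16,\ 4,\ -2,\ -32\},\qquad \Big\{64,\ \tfrac{11+3\sqrt{-15}}2,\ \tfrac{11-3\sqrt{-15}}2\Big\},\\
\{-26+15\sqrt3,\ -1664+960\sqrt3\},\qquad\{-26-15\sqrt3,\ -1664-960\sqrt3\}.
\end{gather*}
\end{theorem}

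The first set accounts for \eqref{E:Sam}. The values $8$ and $-8$ are neither pure nor linked to any other value. With three terms, every imaginary quadratic field occurs. For real $k\ne0$ put
\[
\cI(k)=\Re I\Big(\frac{4(1+k)^2}{k}\Big)+\frac k2\,I\big(-16k(1+k)\big)+\frac1{2k}\,I\Big(-\frac{16(1+k)}{k^2}\Big),
\]
and let
\[
k(\tau)=4\Big(\frac{\eta_4\eta_{12}}{\eta_1\eta_3}\Big)^2,\qquad w(\tau)=\Big(\frac{\eta_1\eta_3\eta_4\eta_{12}}{\eta_2\eta_6}\Big)^2 .
\]

\begin{theorem}\label{T:three}
We have $\cI(k)=0$ for $k<0$, and
\[\cI(k(iy))=24\pi^3y\,w(iy)\qquad\text{for all }y>0.\]
In particular,
\begin{align}
I(-26\pm15\sqrt3)-2(2\mp\sqrt3)\,I(-1664\pm960\sqrt3)&=\frac{3(2\pm\sqrt3)\pi}{2\sqrt{15}}L(f,2),\label{E:new1}\\
\Re I(64)+\sum_{\pm}\frac{7\mp4\sqrt3}{2}\,I(-1664\pm960\sqrt3)&=\frac{3\sqrt{15}\,\pi}{4}L(f,2).\label{E:new2}
\end{align}
\end{theorem}

Theorem~\ref{T:three} rests on a duplication formula for $F$ from \cite[Prop.~1]{Sam}, used in the manner of the functional equations for Mahler measures in \cite{LR}. Zhou \cite[Cor.~4.3]{Zhou26} has also obtained sum rules for $I(t)$, and we claim no priority for the functional equation as such. The main contributions of this paper are Theorems~\ref{T:one} and~\ref{T:two}.

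Section~\ref{S:trans} collects transformation formulas. Section~\ref{S:Eis} locates the critical points of a real-analytic Eisenstein series, and Section~\ref{S:CM} studies its gradient at CM points. The theorems are proved in Section~\ref{S:main}. In Section~\ref{S:Sym} we express $\cI(k)$ by symmetric square and CM $L$-values. Section~\ref{S:final} says what remains open.

\section{Transformation formulas}\label{S:trans}
Let $\Gamma$ be generated by $\Gamma_0(6)$ and $W=\frac1{\sqrt3}\left(\begin{smallmatrix}3&-2\\6&-3\end{smallmatrix}\right)$, and let $\varepsilon:\Gamma\to\{\pm1\}$ be the character with kernel $\Gamma_0(6)$. The function $t(\tau)$ identifies $\Gamma\backslash\HH$ with $\C^\times$; see \cite[\S3]{Zhou}. We write $\tau=x+iy$ and put
\[
\Omega=\Big\{\tau\in\HH:\ 0\le x\le\tfrac12,\ \ |\tau-\tfrac12|\ge\tfrac1{2\sqrt3},\ \ |\tau-\tfrac16|\ge\tfrac16\Big\}.
\]
This quadrilateral has cusps at $i\infty$ and $0$. It has right angles at the elliptic points $(3+\sqrt{-3})/6$ and $(3+\sqrt{-3})/12$, where $t=4$ and $t=16$. Its sides are as follows.
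\[
\begin{array}{llll}
\text{side}&\text{equation}&\text{reflection}&\text{values of }t\\
\ell_1&x=0&-\bar\tau&t<0\\
\ell_2&x=1/2&1-\bar\tau&0<t\le4\\
\ell_3&|\tau-1/2|=1/(2\sqrt3)&W(1-\bar\tau)&4\le t\le16\\
\ell_4&|\tau-1/6|=1/6&\bar\tau/(6\bar\tau-1)&t\ge16
\end{array}
\]
The area of $\Omega$ is $\pi$, half the covolume of $\Gamma$. Hence $\Omega$ is a fundamental domain for the group generated by $\Gamma$ and $\tau\mapsto-\bar\tau$, and $t$ maps its interior onto a half-plane. The point
\[\tau_*=(3+\sqrt{-15})/6\in\ell_2\]
satisfies $t(\tau_*)=1$ \cite[\S2.5]{BKV}.

Put $B(\tau)=3F(\tau)-F(3\tau)$, so that $G(\tau)=8B(\tau)-B(2\tau)$. The expansion of $I$ at infinity \cite[Thm.~2.3.2]{BKV} is
\begin{equation}\label{E:Iinf}
I(64/t(\tau))=\varpi^*(\tau)G^*(\tau),\qquad G^*(\tau)=32\pi^3i\tau^3-16B(\tau)+32B(2\tau),
\end{equation}
where $\varpi^*=-t\varpi/64\in M_2(\Gamma_0(6))$. By continuation, \eqref{E:Imod} and \eqref{E:Iinf} hold on all of $\Omega$, with boundary values of $I$ on the cut.

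\begin{lemma}\label{L:G}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ we have
\begin{equation}\label{E:mod}
(c\tau+d)^2G(\gamma\tau)-\varepsilon(\gamma)G(\tau)\in\pi^3i\,\PP .
\end{equation}
Moreover,
\begin{align}
G(\tau)+G(\tau+\tfrac12)&=2G(2\tau),\label{E:dup}\\
G^*(\tau+\tfrac12)&=2G(\tau)+\tfrac18G^*(2\tau)+32\pi^3i\big((\tau+\tfrac12)^3-\tau^3\big).\label{E:dup2}
\end{align}
\end{lemma}
\begin{proof}
Let $\Phi(\tau)=F(\tau)-\pi^3i\tau^3/180$. The formula of Ramanujan and Grosswald \cite[Prop.~1]{Sam} says that $\Phi(\tau)-\tau^2\Phi(-1/\tau)=-\pi^3i\tau/36$. So $\Phi$ is modular of weight $-2$ for $\mathrm{SL}_2(\Z)$ modulo $\pi^3i\PP$. Replacing $F$ by $\Phi$ does not change $G$, which gives \eqref{E:mod} on $\Gamma_0(6)$. The points $W\tau,2W\tau,3W\tau,6W\tau$ are the images of $3\tau,6\tau,\tau,2\tau$ under
\[
\begin{pmatrix}1&-2\\2&-3\end{pmatrix},\quad\begin{pmatrix}1&-4\\1&-3\end{pmatrix},\quad\begin{pmatrix}3&-2\\2&-1\end{pmatrix},\quad\begin{pmatrix}3&-4\\1&-1\end{pmatrix}.
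\]
Thus, modulo $\pi^3i\PP$, the action of $W$ interchanges $3\Phi(\tau)$ with $\Phi(3\tau)$, and $3\Phi(2\tau)$ with $\Phi(6\tau)$. It therefore sends $G$ to $-G$.

By \cite[Prop.~1]{Sam}, $F(\tau)+F(\tau+\frac12)=\frac94F(2\tau)-\frac14F(4\tau)$. The same relation then holds for $B$, and \eqref{E:dup} and \eqref{E:dup2} follow by substitution.
\end{proof}

By \eqref{E:mod}, condition \eqref{E:pure} depends only on $t(\tau_0)$.

\begin{lemma}\label{L:k}
With $k=k(\tau)$ we have
\begin{gather*}
t(\tau)=-16k(1+k),\qquad t(\tau+\tfrac12)=\frac{16k}{(1+k)^2},\qquad t(2\tau)=-\frac{4k^2}{1+k},\\
\varpi(2\tau)=(1+k)\varpi(\tau)=\frac{\varpi(\tau+\frac12)}{1+k},\qquad
w(\tau)=-\varpi^*(\tau+\tfrac12)=\frac k4\varpi(\tau)=\frac4k\varpi^*(2\tau).
\end{gather*}
In particular, if $s=t(2\tau)$, then $t(\tau)$ and $t(\tau+\frac12)$ are the roots of
\begin{equation}\label{E:modeq}
Y^2+(s^2-12s)Y+64s=0 .
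\end{equation}
\end{lemma}
\begin{proof}
Write $A_d=\eta_d\eta_{3d}$. Legendre's modular equation of degree $3$ \cite[Ch.~19, Entry~5(ii)]{Berndt} reads $A_2^5/(A_1A_4)^2=A_1^2/A_2+4A_4^2/A_2$. Equivalently, $A_2^6=(1+k)A_1^4A_4^2$. The product formula for $\eta$ gives $A_1(\tau+\frac12)=e^{\pi i/6}A_2^3/(A_1A_4)$ and $A_2(\tau+\frac12)=e^{\pi i/3}A_2$. Substituting these three relations in the definitions proves every assertion.
\end{proof}

\section{Critical points of a real-analytic Eisenstein series}\label{S:Eis}
Let $J_\tau(z)$ be the Taylor polynomial of degree $2$ of $G$ at $\tau$. We define
\[
G^\vee(\tau)=J_\tau(\bar\tau)=G-2iyG'-2y^2G'',\qquad R=G+\overline{G^\vee},\qquad U=\frac{\Re(G-iyG')}{y}.
\]
The function $R$ will be the obstruction to purity. We also write $G'''=-192\pi^3i\,\sigma$, so that
\[
\sigma=\frac{E_4(\tau)-E_4(2\tau)-9E_4(3\tau)+9E_4(6\tau)}{240}=\sum_{n\ge1}a_nq^n=q+8q^2+19q^3+64q^4+126q^5+\cdots,
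\]
where $E_4$ is the normalized Eisenstein series of weight $4$. We have $\sigma=\varpi^*\cdot q\frac{d}{dq}\log t$, because both sides lie in $M_4(\Gamma_0(6))$ and agree through $q^4$. Hence $\sigma$ vanishes in $\HH$ only at the elliptic points of $\Gamma$.

Let $\Lambda_d=\Z+d\tau\Z$, and form the combination of indicator functions
\begin{equation}\label{E:phi}
\phi=1_{\Lambda_1}-1_{\Lambda_2}-9\cdot1_{\Lambda_3}+9\cdot1_{\Lambda_6}.
\end{equation}

\begin{lemma}\label{L:U}
Let $\cE(\tau)=\frac1{2\pi}\sum_{(m,n)\ne(0,0)}y^2|m\tau+n|^{-4}$. Then
\begin{gather}
U=6\big(4\cE(\tau)-\cE(2\tau)-4\cE(3\tau)+\cE(6\tau)\big),\qquad y^2(U_{xx}+U_{yy})=2U,\label{E:U}\\
R=4iy^2\frac{\partial U}{\partial\bar\tau}=-\frac{48}{\pi}y^3\sum_{\lambda\ne0}\phi(\lambda)\frac{\lambda^2}{|\lambda|^6}.\label{E:R}
\end{gather}
Along a hyperbolic geodesic $\tau(s)$ parametrized by arc length,
\begin{equation}\label{E:geod}
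\frac{d^2U}{ds^2}=U-192\pi^3\Re\big(\sigma(\tau)\dot\tau^2\big).
\end{equation}
\end{lemma}
\begin{proof}
The classical Fourier expansion of $\cE$ is
\begin{equation}\label{E:Fourier}
\cE(\tau)=\frac{\pi^3y^2}{90}+\frac{\zeta(3)}{2y}+\sum_{n\ge1}\Big(\sum_{d\mid n}d^{-3}\Big)\Big(2\pi n+\frac1y\Big)\Re q^n=\frac{\pi^3y^2}{90}+\frac{\Re(F-iyF')}{y}.
\end{equation}
This gives the first part of \eqref{E:U}, and each $\cE(d\tau)$ satisfies the second part. Differentiating the definition of $U$ gives the first equality in \eqref{E:R}, and differentiating the series for $\cE$ gives the second. A further differentiation gives $\partial_\tau\bar R=-2y^2G'''$, that is, $U_{\tau\tau}-iU_\tau/y=-96\pi^3\sigma$. Geodesics satisfy $\ddot\tau=-i\dot\tau^2/y$ and $|\dot\tau|=y$, so \eqref{E:geod} follows from the chain rule.
\end{proof}

\begin{lemma}\label{L:concave}
For $y>1/(2\sqrt3)$ the function $\Psi(y)=-192\pi^3y^2\sigma(\frac12+iy)$ is positive, and $\log\Psi$ is strictly concave.
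\end{lemma}
\begin{proof}
Put $r=e^{-2\pi y}<e^{-\pi/\sqrt3}<1/6$. Then $\Psi=192\pi^3y^2rH(r)$ with $H(r)=\sum_{n\ge0}a_{n+1}(-r)^n$. We have $H>0$, since $H(0)=1$ and $\sigma$ has no zero in this range. As
\[\frac{d^2}{dy^2}\log H=4\pi^2\Big(\frac{r(rH')'}{H}-\Big(\frac{rH'}{H}\Big)^2\Big),\]
it suffices to show that
\[(rH')'=\sum_{n\ge1}(-1)^nn^2a_{n+1}r^{n-1}=-8+76r-576r^2+2016r^3-\cdots\]
is negative. The displayed cubic is increasing and equals $-2$ at $r=1/6$.

For the tail, note that $a_n/n^3$ is the sum of $m^{-3}$ over the odd divisors $m$ of $n$, with multiples of $3$ given weight $-8$. Hence $\frac23n^3\le a_n\le\frac43n^3$. For odd $n\ge5$ the $n$th term is negative, and the next term is at most $(\frac65)^2(\frac76)^3\cdot\frac26<1$ times its absolute value. So the tail is negative too.
\end{proof}

The next proof uses the strong maximum principle and Hopf's boundary lemma \cite[Lem.~3.4, Thm.~3.5]{GT}. The idea of locating extrema of an Epstein zeta function through the sign of its $x$-derivative comes from the literature begun by Rankin \cite{Ran}. Lattice sums like \eqref{E:R} occur in Bertin's work on the Mahler measures of this family \cite{Ber}.

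\begin{proposition}\label{P:R}
We have $R(\tau)=0$ if and only if $t(\tau)=1$.
\end{proposition}
\begin{proof}
By \eqref{E:U}, $U(\gamma\tau)=\varepsilon(\gamma)U(\tau)$ for $\gamma\in\Gamma$, and $U(-\bar\tau)=U(\tau)$. By \eqref{E:R}, we must therefore show that $\tau_*$ is a critical point of $U$, and the only one in $\Omega$.

The function $U$ is even across $\ell_1,\ell_2,\ell_4$. It is odd across $\ell_3$, so it vanishes there. At the cusps, \eqref{E:Fourier} gives
\begin{equation}\label{E:cusps}
U=\frac{7\zeta(3)}y+O(e^{-2\pi y}),\qquad U=8\pi^3y'^2-\frac{2\zeta(3)}{y'}+O(e^{-2\pi y'}),
\end{equation}
where $y'=y/(6|\tau|^2)$ is the imaginary part of $\tau'=-1/(6\tau)$. Both expansions may be differentiated.

\emph{Step 1: the side $\ell_3$.} If $U$ took a negative value on $\Omega$, it would attain a negative minimum off $\ell_3$, by \eqref{E:cusps}. By reflection this would be a local minimum in $\HH$, contradicting \eqref{E:U}. So $U\ge0$, and the strong maximum principle gives $U>0$ on $\Omega\setminus\ell_3$. By Hopf's lemma, the gradient of $U$ on $\ell_3$ is a positive multiple of $\tau-\frac12$. This includes the two endpoints, since we can first reflect across the adjacent side, which is perpendicular to $\ell_3$.

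\emph{Step 2: the sides $\ell_1$ and $\ell_4$.} On the interior of either side, $\sigma\dot\tau^2$ is real by symmetry, and it is nonzero. So $d^2U/ds^2-U$ has constant sign by \eqref{E:geod}. Both sides are vertical in the coordinate $\tau'$, and \eqref{E:cusps} shows that this quantity is asymptotic to $24\pi^3y'^2$ at the cusp $0$. Hence $U$ is strictly convex along each side. It is also positive, and tends to $0$ at the other end. Its derivative in the direction of the cusp $0$ is therefore positive.

\emph{Step 3: the interior.} The function $U_x$ satisfies the differential equation in \eqref{E:U}. It vanishes on $\ell_1$ and $\ell_2$, and is at most $0$ on $\ell_3$ by Step 1. On $\ell_4$ the gradient is tangential and points towards the cusp $0$, so $U_x<0$ there.

At $i\infty$ we have $U_x\to0$. At the cusp $0$ we have $\limsup U_x\le0$, since the main term in \eqref{E:cusps} increases with $y'$ and $\partial y'/\partial x\le0$. The maximum principle now gives $U_x<0$ throughout the interior of $\Omega$.

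\emph{Step 4: the side $\ell_2$.} Let $s=\log(2\sqrt3\,y)\ge0$ and $v=dU/ds$. Then $v(0)>0$ by Step 1, and $v\to0$ as $s\to\infty$. By \eqref{E:geod},
\[d\Psi/ds=v-v''.\]
Suppose that $v$ has two zeros $\alpha<\beta$. Its minimum on $[0,\beta]$ is attained at an interior point $s_1$. There $v\le0\le v''$, so $d\Psi/ds\le0$ at $s_1$. Its supremum on $[s_1,\infty)$ is at least $v(\beta)=0$ and is attained at some $s_2>s_1$. There $v\ge0\ge v''$, so $d\Psi/ds\ge0$ at $s_2$. This contradicts Lemma~\ref{L:concave}. Thus $U$ has at most one critical point in $\Omega$.

\emph{Step 5: the point $\tau_*$.} Put $T(\Lambda)=\sum_{0\ne\lambda\in\Lambda}\lambda^2/|\lambda|^6$, so that $T(\alpha\Lambda)=\alpha^2|\alpha|^{-6}T(\Lambda)$. The sum of $T$ over the three sublattices of index $2$ in $\Lambda$ is $T(\Lambda)+2T(2\Lambda)=\frac98T(\Lambda)$.

Take $\tau=\tau_*$, a root of $3\tau^2-3\tau+2$. The three sublattices of $\Lambda_1$ are $\Lambda_2$, $\tau\Lambda_3$, $\bar\tau\Lambda_3$. Those of $\Lambda_3$ are $\Lambda_6$, $3\tau\Lambda_1$, $3\bar\tau\Lambda_1$. Since $\tau^2+\bar\tau^2=-\frac13$ and $|\tau|^2=\frac23$, we obtain
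\[
T(\Lambda_1)-T(\Lambda_2)=-\tfrac18T(\Lambda_1)-\tfrac98T(\Lambda_3),\qquad T(\Lambda_3)-T(\Lambda_6)=-\tfrac1{72}T(\Lambda_1)-\tfrac18T(\Lambda_3).
\]
The first expression is $9$ times the second, so $R(\tau_*)=0$ by \eqref{E:R}.
\end{proof}

\section{Lattice sums at CM points}\label{S:CM}
Fix an imaginary quadratic field $K\subset\C$, with ring of integers $\OO$ and group of finite ideles $\mathbb J$. A \emph{configuration} is a triple $\xi=(\Lambda_1,\Lambda_2,\Lambda_3)$ of lattices in $K$, with $\Lambda_d$ of index $d$ in $\Lambda_1$. We put $\Lambda_6=\Lambda_2\cap\Lambda_3$. Every configuration has the form $\alpha\xi_\tau$, where $\alpha\in K^\times$, $\tau\in K\cap\HH$ and $\xi_\tau=(\Z+d\tau\Z)_{d=1,2,3}$. Define $t(\xi)=t(\tau)$ and
\[
\nu(\xi)=\big(\alpha^2G(\tau),\ \bar\alpha^2G^\vee(\tau)\big)\in\C^2/\{\pi^3i(\beta,\bar\beta):\beta\in K\}.
\]
This is well defined by \eqref{E:mod}, because forming $J_\tau$ commutes with the action of weight $-2$. The target is a $K$-vector space, with $\beta$ acting by $(\beta,\bar\beta)$. The value $t(\xi)$ is pure exactly when $\nu(\xi)=0$.

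The group $\mathbb J$ acts on lattices. By the theory of complex multiplication, this action describes Galois conjugation of the values $t(\xi)$ over $K$. We say that $t(\xi)$ and $t(\xi')$ are \emph{linked} if there is $\beta\in K^\times$ such that
\begin{equation}\label{E:link}
\nu(g\xi')=\beta\,\nu(g\xi)\qquad\text{for all }g\in\mathbb J.
\end{equation}
Put $\xi^W=(\Lambda_3,\Lambda_6,3\Lambda_1)$. Then $\xi_\tau^W=(6\tau-3)\xi_{W\tau}$, so $\nu(\xi^W)=-3\nu(\xi)$. Configurations with the same value of $t$ differ by a scaling and possibly by $W$. Hence \eqref{E:link} defines an equivalence relation on singular values.

Let $\cS$ be the set of continuous characters $\chi$ of $\mathbb J$ that are trivial on $\hat\Z^\times$ and satisfy $\chi(\lambda)=\lambda/\bar\lambda$ on $K^\times$. Let $N(g)$ be the norm of the ideal of $g$. Regard \eqref{E:phi} as a function $\phi_\xi$ on the finite adeles, and form Tate's zeta integral
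\[
Z(\xi,\chi)=\int_{\mathbb J}\phi_\xi(a)\chi(a)N(a)^{-2}\,d^\times a=\prod_pZ_p(\xi,\chi).
\]
The local unit groups have volume $1$. The product converges absolutely, and $Z(g\xi,\chi)=\chi(g)N(g)^{-2}Z(\xi,\chi)$. We call $\{\chi\in\cS:Z(\xi,\chi)\ne0\}$ the \emph{support} of $\xi$.

\begin{lemma}\label{L:zeta}
If \eqref{E:link} holds, then $Z(\xi',\cdot)$ is a nonzero constant multiple of $Z(\xi,\cdot)$ on $\cS$.
\end{lemma}
\begin{proof}
The map $(z_1,z_2)\mapsto z_1+\bar z_2$ is $K$-linear on the target of $\nu$. By \eqref{E:R} it sends $\nu(g\xi)$ to
\[
-\frac{48}\pi\operatorname{covol}(\Lambda_1)^3\,N(g)\chi(g)\sum_{\lambda\in K^\times}\phi_\xi(g^{-1}\lambda)\chi(g^{-1}\lambda)N(g^{-1}\lambda)^{-2}.
\]
Divide by $N(g)\chi(g)$ and integrate over the compact group $\mathbb J/K^\times$.
\end{proof}

We now compute the local factors. For a prime $p$, let $O_n=\Z_p+p^n(\OO\otimes\Z_p)$. Every lattice in $K\otimes\Q_p$ is a multiple of exactly one $O_n$, and we call $n$ its level. The sublattices of index $p$ in $O_n$ are the $O_n^\times$-multiples of $O_{n+1}$, together with $pO_{n-1}$ if $n\ge1$, or the prime ideals of norm $p$ if $n=0$.

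Let $n=n_p$ be the largest level at $p$ of the lattices in $\xi$, and call $c=\prod p^{n_p}$ the \emph{conductor} of $\xi$. If $2$ or $3$ is inert, it divides $c$. Fix a prime $\fq$ above $3$. After applying an idele and possibly $W$, we reach the following \emph{normal form}.
\begin{itemize}
\item At $p\ge5$, $\Lambda_1=O_n$.
\item At $3$, $(\Lambda_1,\Lambda_3)$ is $(O_0,\fq)$ or $(O_n,3O_{n-1})$.
\item At $2$, $(\Lambda_1,\Lambda_2)$ is $(O_0,\fp)$ for a prime $\fp$ of norm $2$, or $(O_n,2O_{n-1})$, or $(O_{n-1},O_n)$. We call these \emph{types} $\fp$, $\downarrow$ and $\uparrow$.
\end{itemize}

Let $m=m_p(\chi)$ be the least $m$ for which $\chi_p$ is trivial on $O_m^\times$; we call it the exponent of $\chi_p$. Let $\cS_c$ be the set of $\chi\in\cS$ with $m_p\le n_p$ for all $p$, and let $C_c=\operatorname{Pic}(\Z+c\OO)$, viewed as a quotient of $\mathbb J$. When $3$ ramifies and $3\nmid c$ we modify both definitions: we also require $\chi(\fq)=-1$, and we divide $C_c$ by the class of $\fq$.

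If $\cS_c$ is nonempty, it is a coset of the character group of $C_c$. If $g$ is trivial in $C_c$, then $t(g\xi)=t(\xi)$; in the modified case this uses $\fq\xi=\xi^W$.

We also need a fact about a split prime $\fp$ at which $\chi$ has exponent $0$. For some $j\ge1$ we have $\fp^j=(\gamma)$ and $\chi(\fp)^j=\gamma/\bar\gamma$. Therefore
\begin{equation}\label{E:val}
\chi(\fp)\text{ is algebraic, with valuation }\pm1\text{ at each place above }p,
\end{equation}
where $p$ has valuation $1$. In particular, $\chi(\fp)$ is not a root of unity. When $2=\fp\bar\fp$ splits and $m_2=0$, we write
\[u=\chi(\fp),\qquad b=u+\bar u.\]
If $b=\frac12$, then $u=(1\pm\sqrt{-15})/4$. Since a power of $u$ lies in $K\setminus\Q$, this forces $K=\Q(\sqrt{-15})$.

\begin{lemma}\label{L:local}
Let $\xi$ be in normal form, with conductor $c$. Its support is $\cS_c$, except that the characters with $b=\frac12$ are removed when $K=\Q(\sqrt{-15})$, $n_2=1$ and $\xi$ has type $\uparrow$.

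For $\chi\in\cS_c$ and $n=n_2\ge1$, let $\rho$ be the value of $Z_2$ for type $\uparrow$ divided by its value for type $\downarrow$. With $m=m_2(\chi)$, the following hold.
\begin{enumerate}
\item[(i)] If $m=n$, then $\rho=-1$.
\item[(ii)] If $1\le m<n$, or if $(m,n)=(0,1)$ and $2$ does not split, then $|\rho|\ne1$.
\item[(iii)] If $2$ splits and $(m,n)=(0,2)$, then $|\rho|=1$ only for $b=\frac12$.
\end{enumerate}
If $2$ splits and $n_2\le1$, the values of $Z_2$ for the types $\fp,\bar\fp,\downarrow,\uparrow$ are, up to a common nonzero factor,
\begin{equation}\label{E:split}
1-\frac u4,\qquad1-\frac{\bar u}4,\qquad\frac{17-4b}{16},\qquad\frac{4b-2}{16}.
\end{equation}
\end{lemma}
\begin{proof}
Put $z_n=\int_{O_n}\chi_pN^{-2}d^\times a$ and $v_n=\operatorname{vol}(O_n^\times)$. For $n\ge1$ we have $v_n^{-1}=p^{n-1}(p-\epsilon)$, where $\epsilon=1,0,-1$ according as $p$ is split, ramified or inert.

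If $n<m$, then $z_n=0$. If $m=0$, then $z_0=\prod_{\fp\mid p}(1-\chi(\fp)N\fp^{-2})^{-1}$, and $0<z_0\le(1-p^{-2})^{-2}$. The decomposition $O_n=O_n^\times\sqcup pO_{n-1}$ gives
\[z_n=v_n+p^{-4}z_{n-1}\qquad(n\ge\max(m,1)).\]
So $z_n>0$ for $n\ge m$. Every local factor with $m>n$ vanishes, and we now assume $m\le n$.

For $p\ge5$, $Z_p=z_n>0$. For $p=3$ and $n\ge1$, induction gives $z_{n-1}\le6v_n$, so
\[Z_3=z_n-\tfrac19z_{n-1}=v_n-\tfrac8{81}z_{n-1}>0.\]
For $p=3$ and $n=0$, $Z_3=(1-\chi(\fq))z_0$. This is nonzero if $3$ splits, by \eqref{E:val}. If $3$ ramifies, then $\chi(\fq)=\pm1$, and $Z_3\ne0$ exactly when $\chi(\fq)=-1$.

For $p=2$ the types $\fp,\downarrow,\uparrow$ give
\[(1-\chi(\fp)/4)z_0,\qquad v_n,\qquad z_{n-1}-z_n=\tfrac{15}{16}z_{n-1}-v_n .\]
The first two are nonzero, and $\rho=\frac{15}{16}z_{n-1}/v_n-1$. This proves (i). The other cases are as follows.
\begin{itemize}
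\item If $1\le m<n$, then $\rho=\frac{15}8\sum_{0\le j<n-m}8^{-j}-1$, which is $\frac78$ or exceeds $1$.
\item If $(m,n)=(0,1)$, then $\rho=2$ when $2$ is inert, and $\rho\in\{\frac12,\frac32\}$ when $2$ ramifies.
\item If $m=0$ and $n\ge2$, then $\rho>\frac78$.
\item If $m=0$ and $2$ splits, then $z_0=16/(17-4b)$. This gives \eqref{E:split}, and for $n=2$ it gives $\rho=\frac78+\frac{15}{8(17-4b)}$.
\end{itemize}
The remaining assertions can be read off from this list.
\end{proof}

\begin{lemma}\label{L:char}
Let $\xi$ be in normal form, with conductor $c$.
\begin{enumerate}
\item[(a)] For each odd $p\mid c$, some $\chi$ in the support of $\xi$ has $m_p=n_p$.
\item[(b)] On $\cS_c$ the exponent $m_2$ takes the values $0,\dots,n_2$, with two exceptions. The value $1$ is omitted if $2$ splits. The values $0$ and $2$ are omitted if $K=\Q(\sqrt{-3})$ and $c$ is a power of $2$.
\end{enumerate}
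\end{lemma}
\begin{proof}
A character of $\hat\OO^\times/\hat\Z^\times$ extends to a member of $\cS$ exactly when it sends each root of unity $\zeta\in\OO$ to $\zeta^2$. Its extensions differ by ideal class characters. Local characters of every exponent exist, except exponent $1$ at a split $2$.

If $K\ne\Q(i),\Q(\sqrt{-3})$, the condition on roots of unity is empty. A ramified $\fq$ is not principal, so a class character adjusts the sign of $\chi(\fq)$. Thus the restrictions to the local units can be prescribed freely.

If $K=\Q(i)$, then $3\mid c$. The condition $\prod\chi_p(i)=-1$ can be met by multiplying $\chi_3$ by a character of exponent at most $1$.

If $K=\Q(\sqrt{-3})$, put $\omega=e^{2\pi i/3}$. The conditions are $\prod\chi_p(\omega)=\omega^2$ and, when $3\nmid c$, also $\prod_{p\ne3}\chi_p(\sqrt{-3})=1$. Suppose that $c$ has an odd prime factor $l$, and take $l=3$ if possible. In $(\OO/l)^\times/\mathbb F_l^\times$ the element $\omega$ has order $3$, and for $l\ge5$ the element $\sqrt{-3}$ has order $2$. So a character of exponent at most $1$ at $l$ again meets the conditions.

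In both fields, start from a character of exponent $n_p$ at an odd $p$ that is trivial elsewhere. The adjustment cannot lower its exponent at $p$, since the result is nontrivial on roots of unity.

Now let $K=\Q(\sqrt{-3})$ and let $c$ be a power of $2$. At $2$ we have
\[O_0^\times/\Z_2^\times=\langle\omega\rangle\times\langle\sqrt{-3}\rangle\times O_2^\times/\Z_2^\times.\]
The conditions fix $\chi_2$ on the first two factors and leave it free on the third. So $m_2$ is $1$ or any integer from $3$ to $n_2$, and $|\cS_2|=|\cS_4|=1$.

This proves (b), and it proves (a) whenever the support is $\cS_c$. In the exceptional case of Lemma~\ref{L:local} we must also arrange that $b\ne\frac12$. If $3\mid c$, twisting by the nontrivial class character changes the sign of $b$.

If $3\nmid c$, take $\chi$ ramified only at $p$, and write $\fp\fq=(\gamma)$ with $\gamma=(3+\sqrt{-15})/2$. From $\chi(\gamma)=\gamma/\bar\gamma$ we get $u=\frac14(1-\sqrt{-15})\chi_p(\gamma)^{-1}$. So $b=\frac12$ only if $\chi_p(\gamma)=1$. Now $\gamma\notin\Z+p\OO$, and the characters of exponent exactly $n_p$ generate the group of those of exponent at most $n_p$. Hence one of them has $\chi_p(\gamma)\ne1$.
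\end{proof}

\section{Proofs of the main theorems}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Suppose that \eqref{E:pure} holds with real $p$ and $p_0$. Then $p_0(\bar\tau_0)=0$, so $G(\tau_0)=\pi^3ip(\tau_0)$ and $G^\vee(\tau_0)=\pi^3i\,\overline{p(\tau_0)}$. Hence $R(\tau_0)=0$, and $t(\tau_0)=1$ by Proposition~\ref{P:R}.

Conversely, \cite[Lem.~2]{Sam} gives $G(\tau_*)=\pi^3/\sqrt{15}$. This equals $\pi^3ip(\tau_*)$ for $p(z)=(1-2z)/5$. Since $R(\tau_*)=0$, the polynomial $J_{\tau_*}-\pi^3ip$ also vanishes at $\bar\tau_*$. It is therefore a multiple of $3z^2-3z+2$, which proves \eqref{E:pure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Suppose that $t(\xi)\ne t(\xi')$ are linked. After applying $W$ where necessary, write $\xi=g_1\xi_1$ and $\xi'=g_2\xi_2$, with $\xi_1,\xi_2$ in normal form of conductors $c,c'$. Put $g=g_2/g_1$. We claim that one of the following holds:
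\begin{itemize}
\item[(A)] $K=\Q(\sqrt{-3})$ and $c,c'$ divide $4$;
\item[(B)] $K=\Q(\sqrt{-15})$ and $c,c'$ divide $2$;
\item[(C)] $K=\Q(\sqrt{-15})$, $c=c'=4$, and the types are different.
\end{itemize}
Assume that (A) and (B) fail. The two supports agree by Lemma~\ref{L:zeta}. By Lemma~\ref{L:char}, $c$ and $c'$ have the same odd part $c_0$, and $c=c'$ unless $2$ splits and neither is divisible by $4$. The factors at odd primes cancel, so
\begin{equation}\label{E:const}
\chi(g)Q(\chi)\text{ is constant on the support, where }Q(\chi)=Z_2(\xi_2,\chi)/Z_2(\xi_1,\chi).
\end{equation}

When $2$ splits, let $e$ be the order of $\fp$ in $C_{c_0}$. As $\chi$ runs through $\cS_{c_0}$, the number $u$ runs uniformly through a coset of the $e$th roots of unity. By \eqref{E:val}, different $u$ in this coset give different $b$. We record two facts about $e$.

First, $e=1$ implies that $K=\Q(\sqrt{-15})$ and $c_0=1$. Indeed, $\Z+c_0\OO$ then contains an element of norm $2$, or an element of norm $6$ with $3$ ramified. Hence $c_0=1$, and $K$ has discriminant $-7$ or $-15$. Discriminant $-7$ is impossible, since there $3$ is inert and divides $c_0$.

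Second, if $K=\Q(\sqrt{-15})$ and $c_0>1$, then $e\ge3$. The principal ideals among $\fp,\fp\fq,\fp^2,\fp^2\fq$ have generators $\pm(3\pm\sqrt{-15})/2$ or $\pm(1\pm\sqrt{-15})/2$, and these lie in no proper suborder of $\OO$.

\emph{Case 1: $\xi_1=\xi_2$.} Then $\chi(g)$ is constant on the support. By Lemma~\ref{L:local} and the second fact, the support contains at least two thirds of $\cS_c$. So $g$ is trivial in $C_c$, and $t(\xi)=t(\xi')$. This is a contradiction.

\emph{Case 2: $\xi_1\ne\xi_2$, the prime $2$ splits, and $4\nmid c,c'$.} One of the types is not $\uparrow$, so the support is $\cS_{c_0}$. Also $e\ge2$ by the first fact.

Suppose that one of the types is $\fp$ or $\bar\fp$. By \eqref{E:split}, $\arg Q^2$ is $\pm2$ or $\pm4$ times $\arg(1-u/4)$. Since $|\arg(1-u/4)|<\pi/12$, the values of $Q^2$ lie in an open half-plane. By \eqref{E:const}, so do those of $\chi(g)^2$. The latter form a coset of a finite group, so $\chi(g)^2$ is constant. Then $\arg(1-u/4)$ is constant. The values of $u$ sum to $0$, so this argument is $0$ and $u=\pm1$, contrary to \eqref{E:val}.

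Suppose that the types are $\downarrow$ and $\uparrow$. Then $|4b-2|/(17-4b)$ is constant, so $b$ takes at most two values. Hence $e=2$ and these values are $\pm b$. The equation
\[|4b-2|(17+4b)=|4b+2|(17-4b)\]
gives $b=0$ or $b^2=17/8$. But \eqref{E:val} shows that $b=u+u^{-1}$ has valuation $-1$ above $2$. This is again a contradiction.

\emph{Case 3: the remaining case.} Here $c=c'$, $n=n_2\ge1$, and the types are $\downarrow$ and $\uparrow$. If $2$ splits, then $n\ge2$. By \eqref{E:const}, $|\rho|$ is constant on $\cS_c$. Lemma~\ref{L:char}(b) supplies a character with $m_2=n$, so $|\rho|=1$. It also supplies a character covered by Lemma~\ref{L:local}(ii), unless $2$ splits and $n=2$. So $2$ splits and $n=2$. Lemma~\ref{L:local}(iii) now gives $b=\frac12$ on all of $\cS_{c_0}$. Hence $e=1$, and (C) holds. This proves the claim.

We now count. In (A) and in (B) there are four normal forms, and the groups $C_c$ are trivial. So each involves at most four values of $t$. One of the values in (B) is $t=1$, which is linked to no other value by Theorem~\ref{T:one}. In (C) we have $|C_4|=2$, so there are at most two values of each type, and values of the same type are not linked. Thus the equivalence classes with more than one element lie in three sets of sizes at most $4$, $3$ and $4$, and those in the last set have two elements. It remains only to show that each of the four sets in the theorem is contained in a class.

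For $\tau\in K\cap\HH$, \eqref{E:dup} and its derivatives give the case $g=1$ of
\begin{equation}\label{E:three}
\nu(g\xi_\tau)+\nu(g\xi_{\tau+1/2})=2\nu(g\xi_{2\tau}).
\end{equation}
For general $g$, put $\Lambda_d=\Z+d\tau\Z$, and choose $\alpha,\tilde\tau$ with $g\Lambda_d=\alpha(\Z+d\tilde\tau\Z)$ for all $d\mid12$. For $d=1,3$, the lattice $\Z+d(\tau+\frac12)\Z$ is the only one containing $\Lambda_{2d}$ with index $2$ other than $\Lambda_d$ and $\frac12\Lambda_{4d}$. Hence $g$ carries the three configurations for $\tau$ to $\alpha$ times those for $\tilde\tau$, and \eqref{E:three} follows.

By Theorem~\ref{T:one}, the function $g\mapsto\nu(g\xi)$ is nonzero if $t(\xi)\ne1$. It vanishes identically if $t(\xi)=1$, because $C_c$ is then trivial. The roots of \eqref{E:modeq} for some values of $s$ are
\[
\begin{array}{c|ccccc}
s&4&16&-2&\frac{11\pm3\sqrt{-15}}2&-26\pm15\sqrt3\\[2pt]\hline
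\text{roots}&16,\,16&-32,\,-32&4,\,-32&s,\,64&1,\,64s
\end{array}
\]
All these values are singular. In the fourth column this is because $2\tau$ is $\Gamma$-equivalent to $\tau$ or $\tau+\frac12$. Every other column contains $1$, $4$ or $16$. Applying \eqref{E:three} to the columns in order links $4$ to $16$, then $16$ to $-32$, then $-2$ to these. The fourth column links $64$ to $(11\pm3\sqrt{-15})/2$, and the fifth links $s$ to $64s=-1664\pm960\sqrt3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
Multiply \eqref{E:dup} by $\varpi(2\tau)$, with $\tau=iy$ and $y$ large. By \eqref{E:Imod} and Lemma~\ref{L:k}, the result is $\cI(-1-k(\tau))=0$. For $k<0$ all three arguments in $\cI(k)$ are at most $4$, so $\cI$ is real-analytic there. It therefore vanishes for all $k<0$.

Now let $\tau=iy$ with $y\ge1/(2\sqrt3)$, so that $\tau$, $2\tau$ and $\tau+\frac12$ lie in $\Omega$. The real part of \eqref{E:dup2} is
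\[\Re G^*(\tau+\tfrac12)=2G(\tau)+\tfrac18G^*(2\tau)-24\pi^3y .\]
Multiply by $-w(\tau)$ and use \eqref{E:Imod}, \eqref{E:Iinf} and Lemma~\ref{L:k}. This gives $\cI(k(iy))=24\pi^3yw(iy)$. By the transformation law of $\eta$, the substitution $y\mapsto1/(12y)$ inverts $k(iy)$ and fixes $yw(iy)$. Since $\cI(1/k)=\cI(k)$, the formula holds for all $y>0$.

Taking $k=-(2\pm\sqrt3)/4$ and using \eqref{E:Bro} gives \eqref{E:new1}. For \eqref{E:new2} take $y=\sqrt{15}/6$, so that $iy+\frac12=\tau_*$. Then $4(1+k)^2/k=64$, so $\{k,1/k\}=\{7\pm4\sqrt3\}$. Also
\[w(iy)=\frac{\varpi(\tau_*)}{64}=\frac{\sqrt{15}\,I(1)}{64\pi^3}.\]
Hence $\cI(k)=\frac{15}{16}I(1)$, which is \eqref{E:new2}.
\end{proof}

\begin{remark}
On the region $|k|<1$, $|k+1|<1$, none of the three arguments in $\cI(k)$ meets $[16,\infty)$. So the identity $\cI(k)=0$, with $\Re$ omitted, holds there. Let $k$ tend to $(-7+\sqrt{-15})/8$ and to $(-1-\sqrt{-15})/8$, and put $t_+=(11+3\sqrt{-15})/2$. We obtain explicit identities for the second set in Theorem~\ref{T:two}:
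\[
\Re\big((7-\sqrt{-15})I(t_+)\big)=\frac{96\pi}{\sqrt{15}}L(f,2),\qquad \Re\big((15+7\sqrt{-15})I(t_+)\big)=32\Re I(64).
\]
\end{remark}

\section{Symmetric squares and CM newforms}\label{S:Sym}
Let $E$ be an elliptic curve over $\Q$ of conductor $N$, with a nonzero invariant differential $\omega_E$ defined over $\Q$. Its period lattice is $\omega_1(\Z+\tau_0\Z)$, where $\omega_1>0$ and $\tau_0$ is $iy$ or $\frac12+iy$. By \cite{BCDT} there are a newform $f_E=\sum b_nq^n$ and a map $\varphi:X_0(N)\to E$ with $\varphi^*\omega_E=2\pi i\,c_Ef_E\,d\tau$, where $c_E\in\Q^\times$. Put
\[L^*(\Sym^2E,s)=\frac{\zeta_N(2s-2)}{\zeta_N(s-1)}\sum_{n\ge1}\frac{b_n^2}{n^s},\]
where $\zeta_N$ is the Riemann zeta function without its Euler factors at primes dividing $N$. At $s=2$ this is a nonzero rational multiple of $L(\Sym^2E,2)$. The next result extends \cite[Cor.~1]{Sam}, which treats one curve of conductor $36$.

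\begin{corollary}\label{C:Sym}
\textup{(a)} For every $E$ as above, the numbers $k=k(iy)$ and $\beta=\pi^2w(iy)/\omega_1^2$ are positive and algebraic, and
\[\cI(k)=\frac{12\beta Nc_E^2}{\deg\varphi}\,L^*(\Sym^2E,2).\]
\textup{(b)} Let $h$ be a newform of weight $3$ with complex multiplication by $K$, and let $iy\in K\cap\HH$. Then $k=k(iy)$ is algebraic, and $\cI(k)$ is a nonzero algebraic multiple of $\pi L(h,2)$.
\end{corollary}
\begin{proof}
(a) The lattice $\omega_1(\Z+iy\Z)$ is commensurable with the period lattice of $E$, so its invariants $g_2,g_3$ are algebraic. The functions $k$ and $w$ are modular of weights $0$ and $2$, with rational $q$-expansions. Hence $k(iy)$ and $\beta$ are algebraic.

Let $\|f_E\|^2=\int_{\Gamma_0(N)\backslash\HH}|f_E|^2\,dx\,dy$. Comparison of areas and Rankin's method (see \cite{Zag}) give
\[\omega_1^2y\deg\varphi=4\pi^2c_E^2\|f_E\|^2,\qquad L^*(\Sym^2E,2)=\frac{8\pi^3}{N}\|f_E\|^2 .\]
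By Theorem~\ref{T:three}, $\cI(k)=24\pi\beta\,\omega_1^2y$. The formula follows.

(b) Choose $\omega_1$ so that $\omega_1(\Z+iy\Z)$ has algebraic invariants. As in (a), $k$ is algebraic and $\cI(k)\in\bar\Q^\times\pi\omega_1^2$. Damerell's theorem \cite{Dam} gives $L(h,2)\in\bar\Q\,\omega_1^2$. Finally $L(h,2)\ne0$, because $s=2$ lies on the edge of the critical strip of a Hecke $L$-function.
\end{proof}

\section{Final remarks}\label{S:final}
By \eqref{E:three}, every singular value takes part in a relation with at most three terms. Theorems~\ref{T:one} and~\ref{T:two} show that shorter relations between regulator classes occur for exactly twelve values.

The strongest conceivable form of Theorem~\ref{T:one} would say that $I(t)/(\pi L(h,2))$ is transcendental at every singular $t\ne1$, where $h$ is an associated CM newform. In view of Theorem~\ref{T:one}, this is what Grothendieck's period conjecture leads one to expect, but we have not proved it. Our theorems classify the identities that hold for the regulator classes. They do not exclude an accidental identity between the numbers alone. For a similar reason, the proof of Theorem~\ref{T:two} needs all the conjugates in \eqref{E:link}. A single conjugate only tells us that a ratio of two sums of non-critical $L$-values lies in $K$.

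Kerr has observed that the Milnor symbol attached to the equal-mass banana integral becomes torsion at $t=1$ for every number of loops; see \cite{BFKNS}. It would be interesting to know whether Theorem~\ref{T:one} also extends to more loops. Our proof uses the scalar equation \eqref{E:U}, which comes from the modular parametrization of the three-loop family.

\begin{thebibliography}{99}
\bibitem{Berndt} B. C. Berndt, \emph{Ramanujan's notebooks, Part III}, Springer, 1991.
\bibitem{Ber} M. J. Bertin, \emph{Mesure de Mahler d'hypersurfaces $K3$}, J. Number Theory \textbf{128} (2008), 2890--2913.
\bibitem{BKV} S. Bloch, M. Kerr, and P. Vanhove, \emph{A Feynman integral via higher normal functions}, Compos. Math. \textbf{151} (2015), 2329--2375.
\bibitem{BFKNS} K. B\"onisch, F. Fischbach, A. Klemm, C. Nega, and R. Safari, \emph{Analytic structure of all loop banana integrals}, JHEP \textbf{05} (2021), 066.
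\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond, and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.
\bibitem{Bro} D. Broadhurst, \emph{Multiple zeta values and modular forms in quantum field theory}, in: Computer algebra in quantum field theory, Springer, 2013, 33--73.
\bibitem{BD} D. Broadhurst and D. Dorigoni, \emph{Resurgent Lambert series from Feynman and beyond}, arXiv:2607.14020.
\bibitem{Dam} R. M. Damerell, \emph{$L$-functions of elliptic curves with complex multiplication, I}, Acta Arith. \textbf{17} (1970), 287--301.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{LR} M. Lal\'in and M. Rogers, \emph{Functional equations for Mahler measures of genus-one curves}, Algebra Number Theory \textbf{1} (2007), 87--117.
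\bibitem{Ran} R. A. Rankin, \emph{A minimum problem for the Epstein zeta-function}, Proc. Glasgow Math. Assoc. \textbf{1} (1953), 149--158.
\bibitem{Sam} D. Samart, \emph{Feynman integrals and critical modular $L$-values}, Commun. Number Theory Phys. \textbf{10} (2016), 133--156; arXiv:1511.07947.
\bibitem{Zag} D. Zagier, \emph{Modular parametrizations of elliptic curves}, Canad. Math. Bull. \textbf{28} (1985), 372--384.
\bibitem{Zhou} Y. Zhou, \emph{Wick rotations, Eichler integrals, and multi-loop Feynman diagrams}, Commun. Number Theory Phys. \textbf{12} (2018), 127--192.
\bibitem{Zhou26} Y. Zhou, \emph{Mahler measures and vacuum determinants}, arXiv:2612.25106.
\end{thebibliography}

\end{document}
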